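\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{note*}{Note}

\newcommand{\step}[1]{\xrightarrow{\;#1\;}}

\title{A short proof that the removal profit of temporally connected graphs is APX-hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider undirected graphs whose edges carry sets of integer time labels. Such a graph is temporally connected if each vertex can reach each other vertex along strictly increasing labels. Its \emph{removal profit} is the greatest number of labels that can be deleted together while this property is kept. Akrida, G\k{a}sieniec, Mertzios and Spirakis proved that computing the removal profit is APX-hard. We give a short new proof. From a graph $H$ we build a complete bipartite graph with labels in $\{1,2,3\}$, in which the deletable sets of labels are exactly the independent sets of $H$. The construction is given by a $2\times 2$ table, and checking it involves only journeys of at most three edges. Since the reduction preserves the value of every solution, it also rules out an $N^{1/2-\varepsilon}$-approximation on graphs of $N$ vertices, unless $P=NP$. In particular, it answers negatively the question of those authors about a constant factor approximation.
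\end{abstract}

\section{Introduction and motivation}

In many networks, a link can be used only at prescribed times: a train runs according to a timetable, and a radio channel opens in assigned slots. If each of these availabilities has to be paid for, the operator will want to cancel as many of them as possible, provided that every node can still reach every other node. The main theorem of Akrida, G\k{a}sieniec, Mertzios and Spirakis~\cite{AGMS} says that this maximisation problem is APX-hard on undirected graphs. We show here that it contains Maximum Independent Set as a special case, which gives the theorem at once.

\subsection{The model and definitions}

We use the model and the terminology of~\cite{AGMS}. All graphs are finite and undirected, have at least one vertex, and have no loops or parallel edges.

\begin{definition}[Temporal graph]
A \emph{labelling} $L$ of a graph $G=(V,E)$ gives each edge $e$ a finite set $L_e$ of positive integers, its \emph{labels}. The graph together with the labelling is a \emph{temporal graph}, written $G(L)$. We write $L'\subseteq L$ if $L'_e\subseteq L_e$ for all $e\in E$, and we then put $|L\setminus L'|=\sum_{e\in E}|L_e\setminus L'_e|$.
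\end{definition}

\begin{definition}[Journey]
An \emph{$(x_0,x_k)$-journey} is a sequence
\[ x_0\step{l_1}x_1\step{l_2}\cdots\step{l_k}x_k \]
in which each $l_i$ is a label of the edge $\{x_{i-1},x_i\}$, and $l_1<l_2<\dots<l_k$.
\end{definition}

\begin{definition}[Property TC]
A labelling $L$ \emph{satisfies TC} on $G$, and $G(L)$ is \emph{temporally connected}, if an $(x,y)$-journey exists for each ordered pair $(x,y)$ of distinct vertices.
\end{definition}

\begin{definition}[Removal profit]
If $L$ satisfies TC on $G$, the \emph{removal profit} $r(G,L)$ is the maximum of $|L\setminus L'|$ over all $L'\subseteq L$ that satisfy TC on $G$.
\end{definition}

In the corresponding optimisation problem, the feasible solutions are these labellings $L'$, and the value of $L'$ is $|L\setminus L'|$.

\subsection{Previous work and our contribution}

The proof in~\cite{AGMS} starts from monotone Max-XOR($3$), that is, from Max-Cut on cubic graphs. It glues together one $16$-vertex gadget per variable, adds two cliques and a hub, and uses seven time steps. Its analysis verifies TC, identifies six kinds of necessary labels, brings a solution into a normal form by exchanging labels, and counts the labels that remain. The optimum of the source instance appears with an additive offset, which must then be bounded.

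Axiotis and Fotakis~\cite{AF} proved APX-hardness for the complementary objective, namely minimising the number of labels that are \emph{kept}, by a reduction from Steiner Tree. They work with non-decreasing labels and remark that their results extend to increasing ones. The two objectives have the same optimal solutions, but approximation ratios do not in general carry over from one to the other.

The construction closest to ours is due to Bellitto, Bouton Popper and Escoffier~\cite[Section~3.1]{BBE}. They prove NP-completeness of a different problem, in which one \emph{adds} as few labels as possible in order to obtain TC. Given an instance of Dominating Set, they put label $2$ on its edges and label $1$ on its non-edges, and a solution joins a source to a dominating set at time $1$. We use the same encoding, applied to vertex--edge incidences, as in the familiar reduction from Set Cover to Directed Steiner Tree. In their problem the existing labels are fixed by definition, whereas here any label may be deleted. Like~\cite{AGMS}, we therefore have to make the auxiliary labels indispensable.

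Our contribution is a way of doing this with almost no work. We take the underlying graph to be complete bipartite and use three time steps. Completeness connects all pairs on opposite sides. Parity shows that every edge with a single label is needed, and one extra vertex protects the remaining auxiliary labels. The feasible solutions are then in bijection with the independent sets of the source graph. No normal form, label count or offset arises, and the source graph need not have bounded degree. The only external result in our proof of APX-hardness is the APX-hardness of Maximum Independent Set.

\subsubsection{Further related work}

\noindent\textbf{Size of temporal spanners.} The search for sparse temporally connected subgraphs, now called temporal spanners, goes back to Kempe, Kleinberg and Kumar~\cite{KKK}. Quadratically many edges may be necessary, even when all labels are distinct~\cite{AF}.

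\smallskip
\noindent\textbf{Restricted labellings.} Casteigts, Corsini and Morawietz~\cite{CCM} showed that it is NP-complete to decide whether some spanning tree is temporally connected. Casteigts, D\"oring, Molter and Zehavi~\cite{CDMZ} showed, by a reduction from Multicoloured Clique, that finding a minimum temporal spanner is NP-hard even if each edge has one label and adjacent edges have different labels. Both results concern exact computation, and our labellings do not meet the restrictions of the latter.

\section{Maximising the number of removed labels is APX-hard}

A set of vertices of a graph $H$ is \emph{independent} if it does not contain both endpoints of any edge. The \emph{Maximum Independent Set} problem asks for such a set of the largest size, and this size is denoted by $\alpha(H)$. We quote two standard facts. Part~(b) is needed only for the stronger bound of Corollary~\ref{cor:poly}.

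\begin{lemma}\label{lem:mis}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item \textup{\cite{AK}} Maximum Independent Set is APX-hard.
\item \textup{\cite{Z}} For every fixed $0<\varepsilon<1$, it is NP-hard to approximate Maximum Independent Set within a factor of $n^{1-\varepsilon}$ on graphs of $n$ vertices.
\end{enumerate}
\end{lemma}

We may assume that the input graph has minimum degree at least $2$. To achieve this, add two new vertices, adjacent to each other and to all old vertices. The only new independent sets are two singletons, and either of them can be replaced by any old vertex.

So let $H=(U,F)$ be a graph of minimum degree at least $2$. Take two further vertices $s$ and $z$, and let $G_H$ be the complete bipartite graph with sides
\[ U\cup\{z\} \qquad\text{and}\qquad F\cup\{s\}. \]
The labelling $L_H$ gives each edge of $G_H$ the set of labels shown in this table:
\[
\renewcommand{\arraystretch}{1.5}
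\begin{array}{c|c|c}
 & v\in U & z\\ \hline
e\in F & \{2\}\ \text{ if } v\in e,\qquad \{1\}\ \text{ if } v\notin e & \{2\}\\ \hline
s & \{1,3\} & \{2\}
\end{array}
\]
For $I\subseteq U$, let $L^I$ be obtained from $L_H$ by deleting the label $1$ from the edge $\{s,v\}$ for each $v\in I$. Thus $L^\emptyset=L_H$ and $|L_H\setminus L^I|=|I|$.

The idea is that $s$ can reach $e\in F$ only by visiting an endpoint of $e$ at time $1$. Hence, the two endpoints cannot both lose their early link to $s$. The vertex $z$ is there to make the labels $3$ necessary.

\begin{lemma}\label{lem:sufficient}
If $I$ is an independent set of $H$, then $L^I$ satisfies TC on $G_H$. In particular, $L_H$ does.
\end{lemma}

\begin{proof}
Every edge of $G_H$ has a label in $L^I$, so vertices on opposite sides reach each other directly. For distinct $u,v\in U$ and distinct $e,f\in F$, the following journeys cover all ordered pairs on the same side:
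\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l@{\qquad}l}
u\step{1}g\step{2}v, & \text{where $g\in F$ contains $v$ but not $u$;}\\
u\step{1}g\step{2}z, & \text{where $g\in F$ does not contain $u$;}\\
z\step{2}s\step{3}v; & \\
e\step{1}w\step{2}f, & \text{where $w\in f\setminus e$;}\\
e\step{2}w\step{3}s, & \text{where $w\in e$;}\\
s\step{1}w\step{2}e, & \text{where $w\in e\setminus I$.}
\end{array}
\]
In the first two lines, $g$ exists because any vertex $v\neq u$ of $H$ has a neighbour other than $u$. In the last line, $w$ exists because $I$ is independent.
\end{proof}

\begin{lemma}\label{lem:necessary}
If $L\subseteq L_H$ satisfies TC on $G_H$, then $L=L^I$ for an independent set $I$ of $H$.
\end{lemma}

\begin{proof}
The graph is bipartite and all labels lie in $\{1,2,3\}$. So a journey between distinct vertices on the same side has exactly two edges, and a journey between opposite sides is either a single edge or has the labels $1,2,3$. Also, the label $3$ occurs only on the edges $\{s,v\}$ with $v\in U$.

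\begin{enumerate}[label=(\alph*)]
\item \emph{$L$ keeps the unique label of every edge $\{x,y\}$ with $y\in F\cup\{z\}$.} No edge at $y$ has the label $3$, so the only possible $(x,y)$-journey is the edge itself.

\item \emph{$L$ keeps the label $3$ of every edge $\{s,v\}$ with $v\in U$.} A $(z,v)$-journey has two edges and starts with the label $2$, so it must be $z\step{2}s\step{3}v$.
\end{enumerate}

This accounts for all labels except the labels $1$ at $s$. Hence $L=L^I$ for some $I\subseteq U$. Now let $e\in F$. An $(s,e)$-journey in $G_H(L)$ has two edges and cannot end with the label $3$, so it has the form $s\step{1}w\step{2}e$. Its first step requires $w\in U\setminus I$, and its second step then requires $w\in e$. Thus every edge of $H$ has an endpoint outside $I$.
\end{proof}

The two lemmas together describe all feasible solutions.

\begin{corollary}\label{cor:bijection}
The map $I\mapsto L^I$ is a bijection from the independent sets of $H$ to the labellings $L\subseteq L_H$ that satisfy TC on $G_H$, and $|L_H\setminus L^I|=|I|$. In particular, $r(G_H,L_H)=\alpha(H)$.
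\end{corollary}

We can now deduce the theorem of~\cite{AGMS}.

\begin{theorem}\label{thm:main}
Computing the removal profit of an undirected temporally connected graph is APX-hard. This holds even if the underlying graph is complete bipartite, all labels lie in $\{1,2,3\}$, and each edge has at most two labels.
\end{theorem}

\begin{proof}
The temporal graph $G_H(L_H)$ has the stated form and can be built in polynomial time. It is temporally connected by Lemma~\ref{lem:sufficient}. By Corollary~\ref{cor:bijection}, the two instances have the same optimum, and every feasible $L\subseteq L_H$ yields the independent set $\{v\in U: 1\notin L_{\{s,v\}}\}$ of size exactly $|L_H\setminus L|$. This is an L-reduction~\cite{PY} from Maximum Independent Set with both constants equal to $1$, so Lemma~\ref{lem:mis}(a) gives the result.
\end{proof}

\begin{note*}
As no label exceeds $3$, the reduction also recovers the strong NP-hardness observed in~\cite{AGMS}.
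\end{note*}

The same reduction gives a much larger inapproximability factor.

\begin{corollary}\label{cor:poly}
For every fixed $0<\varepsilon<\frac12$, it is NP-hard to approximate the removal profit within a factor of $N^{1/2-\varepsilon}$ on temporal graphs of $N$ vertices, even under the restrictions of Theorem~\ref{thm:main}.
\end{corollary}

\begin{proof}
Start from a graph with $n\geq 7$ vertices and $m$ edges, and form $H$ by adding two vertices as above. Then $H$ has $n+2$ vertices and $m+2n+1$ edges, so $G_H$ has $N=m+3n+5\leq n^2$ vertices. By Corollary~\ref{cor:bijection}, an $N^{1/2-\varepsilon}$-approximation for the removal profit gives an $n^{1-2\varepsilon}$-approximation for Maximum Independent Set on the original graph. Now apply Lemma~\ref{lem:mis}(b).
\end{proof}

\section{Conclusions and further research}

Three time steps on a complete bipartite graph suffice to express Maximum Independent Set as a label removal problem. This proves the APX-hardness theorem of~\cite{AGMS}. It also shows that the polynomial-time constant factor approximation asked for in the conclusions of that paper does not exist, unless $P=NP$. Our reduction spends a vertex on each edge of $H$, and it would be interesting to know whether a more economical one can raise the exponent $\frac12$ in Corollary~\ref{cor:poly}. Our argument also depends on many edges sharing a label, and it leaves open how well the removal profit can be approximated when all labels are distinct.

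\end{document}
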